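\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\DeclareMathOperator{\Reff}{\mathsf{Reff}}
\newcommand{\rdim}{\mathcal R_{\mathrm{diam}}}
\newcommand{\En}{\mathcal E}
\newcommand{\Par}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Almost Optimal Effective Resistance Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a weighted undirected graph $G=(V,E,w)$ and a large parameter $\delta$, we find in expected polynomial time a partition $V_1,\dots,V_h$ of $V$ with two properties:
\begin{itemize}
\item the edges joining different parts weigh at most $w(E)/\delta$;
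\item every induced subgraph $G[V_i]$ has effective resistance diameter at most
\[ \delta\,(\log\delta)^{o(1)}\cdot\frac{|V|}{w(E)}. \]
\end{itemize}
The dependence on $\delta$ must be at least linear, and algorithms that only remove low conductance cuts cannot get below $\delta\log\delta$.

The main tool is that every effective resistance metric has padded decompositions with an absolute constant as padding parameter. This gives the optimal bound $O(\delta|V|/w(E))$ when resistances are measured in $G$ itself. For induced subgraphs of weighted graphs, we leave open whether the factor $(\log\delta)^{o(1)}$ can be removed.
\end{abstract}

\section{Introduction}

Many graph algorithms begin by deleting a small part of the edges, so that what remains falls into well-behaved pieces. If the pieces must have small shortest path diameter or high conductance, one has to pay a factor that grows with the size of the graph. No such factor is needed if they must have small effective resistance diameter. This paper is about the exact trade-off in that case. Notation is collected in Section~\ref{sec:prelim}.

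\paragraph{Padded Decompositions:}
A metric has padding parameter $\alpha$ if for every $\Delta$ it has a random partition into sets of diameter at most $\Delta$ that splits each ball of radius $\rho$ with probability at most $\alpha\rho/\Delta$. For $n$-point metrics the best possible value is $\Theta(\log n)$~\cite{Bartal}. It is a constant for shortest path metrics of graphs that exclude a fixed minor~\cite{KPR,CF}.

\paragraph{Effective Resistance Decompositions:}
The resistance diameter of a cluster $U$ can be measured in $G$ (the \emph{weak} diameter) or in $G[U]$ (the \emph{strong} diameter, which can be much larger). Alev, Anari, Lau and Oveis Gharan~\cite{AALO} showed how to delete an $O(1/\delta)$ fraction of the weight and leave clusters of strong diameter $O(\delta^3n/w(E))$. Their algorithm repeatedly cuts along sparse level sets of electric potentials. Peng, Sachdeva, Zhang and Zhao~\cite[Theorem 4.1]{PSZZ} recently made the dependence on $\delta$ nearly linear. They use a similar algorithm, with a regularized volume and a sharper analysis of the level sets.

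For the weak diameter, Jambulapati, Sachdeva, Sidford, Tian and Zhao~\cite{JSSTZ} applied region growing to the resistance metric, which loses a factor $\log n$. Their application to Eulerian sparsification needs one partition for each weight scale, together cutting at most half of the edges. In that setting the logarithm was removed in~\cite{PSZZ}.

\paragraph{Motivations:}
On a path with unit weights, a cluster of diameter $R$ has at most $R+1$ vertices. So the best bound one can hope for, weak or strong, is $O(\delta n/w(E))$. Equivalently, clusters of diameter $R$ should cost $O(n/R)$ deleted weight.

Sparse cuts alone cannot achieve this. Consider the $n$-vertex path whose $k$-th edge has weight $k$. Its conductance is $\Omega(1/n)$, even if the average degree is added to the volume of each vertex as in~\cite{PSZZ}. Take $\delta$ to be a large multiple of $n$. An algorithm that only cuts sets of conductance $O(1/\delta)$ leaves this path intact, and its diameter is about $\ln n\asymp\delta\log\delta\cdot n/w(E)$.

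\subsection{Our Results}

Our main tool says that resistance metrics, on arbitrary graphs, decompose as well as planar metrics do.

\begin{theorem}\label{thm:padded}
For every weighted graph $G$ and every $\Delta>0$, one can sample in polynomial time a partition of $V$ into sets of weak diameter at most $\Delta$ such that, for all $x\in V$ and $\rho\ge0$,
\[ \Pr\big[\,B_G(x,\rho)\text{ meets more than one part}\,\big]\le 2000\,\rho/\Delta. \]
\end{theorem}

Since $\sum_ew(e)\Reff(e)<n$, this settles the weak version of the problem.

\begin{corollary}\label{cor:weak}
For every $\delta\ge1$, one can delete weight at most $w(E)/\delta$ and leave clusters of weak diameter $O(\delta n/w(E))$. This is optimal up to the constant.
\end{corollary}

For the strong version, let
\[ \Lambda(x)=\exp\Big(\sqrt{\ln\ln x\cdot\ln\ln\ln x}\Big)\quad\text{for }x\ge100, \]
and let $\Lambda(x)=\Lambda(100)$ for smaller $x$. Every fixed power of $\Lambda(x)$ is $(\log x)^{o(1)}$.

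\begin{theorem}[Main]\label{thm:main}
There is an algorithm that, given a weighted graph $G=(V,E,w)$ and a large enough $\delta$, finds in expected polynomial time a partition $V=\bigcup_{i=1}^hV_i$ with
\begin{equation}
w\Big(E-\bigcup_{i=1}^hE(V_i)\Big)\le\frac{w(E)}{\delta}\tag{loss bound}
\end{equation}
and, for every $i$,
\begin{equation}
\rdim(G[V_i])\le\delta\cdot\Lambda(\delta)^{O(1)}\cdot\frac{n}{w(E)}.\tag{resistance bound}
\end{equation}
\end{theorem}

This passes the $\delta\log\delta$ barrier described above, but it falls short of the optimal linear bound. For unweighted simple graphs the linear bound has a short proof, which we give in Appendix~\ref{app:unw}. We make no attempt to match the running times of~\cite{AALO,PSZZ}.

The difficulty in Theorem~\ref{thm:main} is that deleting edges raises resistances inside the clusters, which forces further deletions. Section~\ref{sec:size} arranges the cuts so that each vertex pays for only $\Lambda(n)^{O(1)}$ of them on average. Section~\ref{sec:free} then reduces the general case to graphs whose size is bounded in terms of $\delta$.

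\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected, with positive weights. Parallel edges are allowed, and loops are discarded. We write $n=|V|$, $\deg(x)$ for the weighted degree, $E(S)$ for the edges inside $S$, and $\partial S$ for the edges leaving $S$. The \emph{cost} of a partition is the weight of the edges joining different parts. The notation $\lesssim$ hides absolute constants, and $t_+=\max\{t,0\}$.

\subsection{Electric Potentials}

We write $\Reff_H$ for effective resistance in $H$; it is infinite between different components. Distances, balls $B_H(x,r)$, Lipschitz constants and the diameter $\rdim(H)$ all refer to this metric. For a function $f$ and an edge $e=xy$, put $\nabla_ef=|f(x)-f(y)|$, and let $\En(f)=\sum_ew(e)(\nabla_ef)^2$ be the energy of $f$.

We use the following standard facts~\cite{LP}. The value $\Reff(x,y)$ is the least energy of a unit flow from $x$ to $y$. It can only increase under deletions and only decrease under contractions. Harmonic functions minimize energy given their boundary values, and $(f(x)-f(y))^2\le\Reff(x,y)\En(f)$. Foster's theorem, applied to $H[X]$, gives
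\begin{equation}\label{eq:foster}
\sum_{e\in E(X)}w(e)\Reff_H(e)\le|X|\qquad\text{for every }X\subseteq V(H).
\end{equation}

The potential of the unit current from $b$ to $a$, normalized to vanish at $a$, is
\[ p_{ab}(x)=\tfrac12\big(\Reff(a,x)+\Reff(a,b)-\Reff(b,x)\big). \]
It is $1$-Lipschitz. One unit of current crosses each of its levels, so its truncation to an interval of length $t$ has energy at most $t$. We choose level sets using the identity
\[ \int w(\partial\{f\le t\})\,dt=\sum_ew(e)\nabla_ef. \]

\subsection{Correlated Sampling}

We round fractional assignments with exponential clocks~\cite{KT,BNS}. Suppose each point $y$ has a nonzero vector $(q_z(y))_z\ge0$. Draw independent $X_z\sim\mathrm{Exp}(1)$, and assign $y$ to the label $z$ that minimizes $X_z/q_z(y)$. Then $y$ receives $z$ with probability proportional to $q_z(y)$.

For a set $B$, let $q_z^+$ and $q_z^-$ be the maximum and minimum of $q_z$ on $B$. All of $B$ receives $z$ if $X_z/q_z^-<X_{z'}/q_{z'}^+$ for every $z'\ne z$. This has probability at least $q_z^-/\sum_{z'}q_{z'}^+$. Hence
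\begin{equation}\label{eq:clocks}
\Pr[B\text{ is split}]\le\frac{\sum_z(q_z^+-q_z^-)}{\sum_zq_z^+}.
\end{equation}

\subsection{Rooted Sets and Long Edges}

The next inequality has the form of the graph $1$-eikonal equation of Calder and Ettehad~\cite{CE}.

\begin{lemma}\label{lem:route}
For distinct vertices $y,z$ in the same component of $H$,
\[ \sum_{xy\in E(H)}w(xy)\big(\Reff_H(y,z)-\Reff_{H-y}(x,z)\big)_+\le1. \]
\end{lemma}
\begin{proof}
Write $t_x=\Reff_{H-y}(x,z)$. If the sum exceeds $1$, there is a $t<\Reff_H(y,z)$ for which the numbers $\phi_{xy}=w(xy)(t-t_x)_+$ add up to $1$. Send $\phi_{xy}$ along each edge from $y$ to $x$, and continue along the electric flow from $x$ to $z$ in $H-y$. By convexity, this unit flow has energy at most $\sum\phi_{xy}(t-t_x)+\sum\phi_{xy}t_x=t$, a contradiction.
\end{proof}

Call a set $U\ni z$ \emph{$(z,t)$-rooted} if $\Reff_{H[U]}(z,x)\le t$ for all $x\in U$. A union of $(z,t)$-rooted sets is $(z,t)$-rooted, so there is a largest one, $U_H(z,t)$. Repeatedly deleting the vertex farthest from $z$ produces all the sets $U_H(z,t)$.

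\begin{lemma}\label{lem:grow}
If $H$ is connected and has $N$ vertices, then for all $z$ and $T>0$ some $t\in[T,2T]$ satisfies $w(\partial U_H(z,t))\le N/T$.
\end{lemma}
\begin{proof}
Let $\theta(x)$ be the least $t$ with $x\in U_H(z,t)$. Fix $y\ne z$, and let $H'$ be induced by $y$ and the vertices $x$ with $\theta(x)<\theta(y)$. These vertices satisfy $\Reff_{H'-y}(x,z)\le\theta(x)$. Also $\Reff_{H'}(y,z)\ge\theta(y)$, since otherwise $V(H')$ would be rooted with a radius less than $\theta(y)$. Lemma~\ref{lem:route} gives $\sum_{xy}w(xy)(\theta(y)-\theta(x))_+\le1$. Summing over $y$, we get $\int w(\partial U_H(z,t))\,dt\le N$.
\end{proof}

We use the main theorem of~\cite{AALO} for one fixed value of $\delta$. It gives a constant $C_0$ such that every weighted graph has a partition of cost at most $w(E)/2$ into parts of strong diameter at most $C_0n/w(E)$. Call an edge \emph{$t$-long} if it lies in no induced subgraph of diameter at most $t$.

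\begin{lemma}\label{lem:long}
Apply any sequence of edge deletions and contractions to an $n$-vertex graph. The set $F$ of edges that are present and $t$-long at some moment has weight at most $C_0n/t$.
\end{lemma}
\begin{proof}
Otherwise the theorem just quoted, applied to $(V,F)$, gives a set $C$ that contains an edge of $F$ and has strong diameter at most $t$ in $(V,F)$. Consider the first moment at which an edge of $F$ inside $C$ is $t$-long. No edge of $F$ inside $C$ has been deleted yet. So the current image of $C$ induces a subgraph of diameter at most $t$, a contradiction.
\end{proof}

\section{From Annuli to Padded Partitions}

In this section we prove Theorem~\ref{thm:padded}. We may assume that $G$ is connected. As in~\cite{KPR}, we first cut the graph into annuli. Inside an annulus, a vertex has small conductance to all far points taken together, and this makes harmonic measure vary slowly.

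Put $s=\Delta/52$. Fix a vertex $o$, and let $u(x)=\Reff(o,x)$. Draw $\sigma$ uniformly from $[0,s)$, and group the vertices into annuli according to $\lfloor(u(x)+\sigma)/s\rfloor$. A ball of radius $\rho$ is split with probability at most $2\rho/s$.

Fix an annulus $A$, and a maximal set $K\subseteq A$ whose pairwise distances exceed $4s$. For $z\in K$, let $h_z:V\to[0,1]$ be harmonic outside $K$, equal to $1$ at $z$, and equal to $0$ on $K-z$. Then $\sum_zh_z=1$.

\begin{lemma}\label{lem:osc}
Let $x\in A$ and $x\in B\subseteq B_G(x,\rho)$. Let $Z\subseteq K$ consist of points at distance at least $b$ from $x$. If $\gamma:=(b-s)/2-\rho>0$, then
\[ \sum_{z\in Z}\max_{y\in B}|h_z(y)-h_z(x)|\le\rho/\gamma. \]
\end{lemma}
\begin{proof}
The potential $p_{ox}$ is at least $u(x)-\rho$ on $B$. It is at most $u(x)-(b-s)/2$ on $Z$, because $u\le u(x)+s$ on $A$. Truncating and rescaling gives a function of energy at most $1/\gamma$ that is $1$ on $B$ and $0$ on $Z$. Let $\phi$ be the harmonic function with these boundary values. The current it sends into $Z$ is
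\begin{equation}\label{eq:cap}
\sum_{z\in Z}\sum_{zv\in E}w(zv)\phi(v)=\En(\phi)\le1/\gamma.
\end{equation}

Fix $y\in B$. Let $\psi$ be the potential of a unit current from $y$ to $x$ when $K$ is contracted to one point, normalized to vanish on $K$. Its oscillation is at most $\Reff(x,y)\le\rho$, so $|\psi|\le\rho\phi$ on $B\cup K$. Both $\psi$ and $\phi$ are harmonic elsewhere, so $|\psi|\le\rho\phi$ everywhere.

Let $L$ be the Laplacian. For $z\in Z$ we have $\langle h_z,L\psi\rangle=\langle\psi,Lh_z\rangle=0$. Since $z\notin B$, this reads
\[ h_z(y)-h_z(x)=\sum_{zv\in E}w(zv)\psi(v). \]
Hence $\max_{y\in B}|h_z(y)-h_z(x)|\le\rho\sum_{zv}w(zv)\phi(v)$. Now sum over $z$ and use~\eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
Let $x\in A$, and let $z_0$ be a point of $K$ nearest to $x$. Then $\Reff(x,z_0)\le4s$, and all other points of $K$ are farther than $2s$ from $x$. Lemma~\ref{lem:osc} with $B=\{x,z_0\}$, radius $4s$ and $b=25s$ gives
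\[ \sum_{z:\ \Reff(x,z)\ge25s}h_z(x)\le\tfrac12. \]
Let $\chi$ equal $1$ on $[0,25s]$, equal $0$ on $[26s,\infty)$, and be linear in between. Put $q_z(y)=h_z(y)\chi(\Reff(y,z))$. Then $\sum_zq_z\ge1/2$ on $A$. Partition $A$ by correlated sampling with these vectors. Every vertex is within $26s$ of its label, so the parts have weak diameter at most $\Delta$.

The probability bound is trivial for $\rho>s/4$. For $\rho\le s/4$, apply Lemma~\ref{lem:osc} with $B=B_G(x,\rho)\cap A$, $Z=K-z_0$ and $b=2s$. Using also $h_{z_0}=1-\sum_{z\ne z_0}h_z$, we get
\[ \sum_{z\in K}\max_{y\in B}|h_z(y)-h_z(x)|\le8\rho/s. \]
As $\chi$ is $(1/s)$-Lipschitz, the same sum for $q_z$ is at most $9\rho/s$. By~\eqref{eq:clocks}, $B$ is split with probability at most $36\rho/s$. Together with the annuli, the total is $38\rho/s\le2000\rho/\Delta$.
\end{proof}

By~\eqref{eq:foster} the expected cost is at most $2000n/\Delta$, which proves Corollary~\ref{cor:weak}.

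\section{Decomposition with a Loss Depending on the Size}\label{sec:size}

\begin{theorem}\label{thm:size}
For every $R>0$, one can find in expected polynomial time a partition of cost at most $\Lambda(n)^{O(1)}n/R$ whose parts have strong diameter at most $R$.
\end{theorem}

We charge each cut only to vertices whose degree lies in a range tied to the current component size $N$. The cut shrinks $N$ by a factor that is large compared with this range, so a vertex soon stops being charged. The doubly exponential scales are in the spirit of Seymour's region growing~\cite{Seymour}.

By adding isolated vertices, assume that $n$ exceeds a large constant. Set
\begin{gather*}
\ell=\Big\lceil\sqrt{\ln\ln n/\ln\ln\ln n}\,\Big\rceil,\qquad b=(2\log_2n)^{1/\ell},\qquad M_i=(3/2)^{b^i},\\
\eta=1/\log_2n,\qquad \eps_i=\tfrac12(\eta/4)^i,\qquad\eps=\eps_\ell,\qquad k=\lceil\log_2(4/(\eta\eps))\rceil.
\end{gather*}
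Thus $M_0=3/2$ and $M_\ell>n$. Let $D=10^5$. For a length $\Delta$ to be chosen later, put
\[ r_\ell=\Delta,\qquad r_i=(k+1)Dr_{i+1},\qquad T=6r_0. \]
Since $k\lesssim\ell\log\log n$, each of $\ell$, $b$, $k$ and $T/\Delta$ is at most $\Lambda(n)^{O(1)}$.

For a graph $H$ with $N\le n$ vertices and for $0\le i<\ell$, define
\[ \Omega=\frac{N}{\eta\Delta},\qquad\omega_i=\frac{\eps^2N}{\Delta M_{i+1}^4}. \]
A vertex is \emph{$i$-heavy} if its degree lies in $[\omega_i,2\Omega/\eps]$. Let $\mu_i(x)=\eta+1$ for $i$-heavy vertices, and $\mu_i(x)=\eta$ for the others.

\subsection{Finding a Cluster or an Affordable Cut}

\begin{lemma}\label{lem:key}
Let $H$ be connected, with $w(E(H))\le\Omega N$ and no $\Delta$-long edge. In expected polynomial time one can find either
\begin{enumerate}
\item[(a)] a $(z,T)$-rooted set with more than $2N/3$ vertices, or
\item[(b)] an index $i<\ell$ and a nonempty set $S$ with $|S|\le N/M_i$ and $w(\partial_HS)\le20\mu_i(S)/\Delta$.
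\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: peeling.} Start with $J=H$, and call $z$ \emph{central} if $|B_J(z,r_0)|>2N/3$. While there is a central vertex $z$, delete from $J$ a vertex at distance more than $T$ from $z$. If there is no such vertex, then $V(J)$ satisfies (a).

So assume that we reach a graph $J$ with no central vertex. Let $Q$ be the ball of the last central vertex used, or $Q=V(H)$ if nothing was deleted. Then $Q\subseteq V(J)$ and $|Q|>2N/3$. From now on, distances and balls are taken in $J$, and $u(x)$ is the distance from $x$ to $Q$.

\begin{claim}\label{cl:safe}
If $u(x)\le2r_0$, then every edge $xy$ of $H$ lies in $J$ and has $\Reff_J(x,y)\le\Delta$.
\end{claim}
\begin{proof}
Choose $C\ni x,y$ with $\rdim(H[C])\le\Delta$. It suffices to show that $C\subseteq V(J)$. Otherwise let $v$ be the first deleted vertex of $C$. Let $J'$ be the graph just before that deletion, and let $z'$ be the central vertex used. The ball $B_{J'}(z',r_0)$ meets $Q$, as both have more than $2N/3$ vertices. Moreover, $Q$ has diameter at most $2r_0$ in $J'$. So $\Reff_{J'}(z',v)\le r_0+2r_0+u(x)+\Delta\le T$, a contradiction.
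\end{proof}

\emph{Step 2: choosing a scale.} Put $t_0=0$ and $t_{i+1}=t_i+r_i$, so that $t_\ell\le2r_0$. Define
\[ Z_i=\{x\in V(J):u(x)\le t_i,\ |B(x,r_i)|\le N/M_i\}. \]
Then $Z_0\supseteq Q$ and $Z_\ell=\emptyset$. Hence some $i<\ell$ has
\[ |Z_i|>\eps_iN\qquad\text{and}\qquad|Z_{i+1}|\le\eps_{i+1}N. \]
Write $r=r_{i+1}$ and $\mu=\mu_i$. For $0\le j\le k$, let
\[ Y_j=\{x\in V(J):u(x)\le t_i+jDr,\ |B(x,r_i-jDr)|\le N/M_i\}. \]
Every vertex within distance $Dr$ of $Y_j$ lies in $Y_{j+1}$, and $u\le t_{i+1}$ on all these sets. Since $\mu(Y_0)\ge\eta\eps_iN$ and $\mu(Y_k)\le2N$, some $j<k$ has $\mu(Y_{j+1})\le2\mu(Y_j)$. Put $m=\mu(Y_j)$ and $Y=Y_j\setminus Z_{i+1}$. Then
\begin{equation}\label{eq:m}
m\ge4\eps_{i+1}N\ge4\eps N\qquad\text{and}\qquad\mu(Y)\ge m/2.
\end{equation}

Among the vertices $z$ with $|B(z,r)|>N/M_{i+1}$, choose a maximal set $K$ for which these balls are disjoint. Then $|K|\le M_{i+1}$. Every vertex outside $Z_{i+1}$ with $u\le t_{i+1}$ is within $2r$ of $K$. In particular this holds for the vertices of $Y$.

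\emph{Step 3: candidate sets.} Apply Theorem~\ref{thm:padded} to $J$ with diameter $Dr$. For each part $P$, let
\[ A_P=\{x\in Y:B(x,9r)\subseteq P\}. \]
A vertex of $Y$ misses all these sets with probability less than $1/4$. So after an expected constant number of attempts, $\sum_P\mu(A_P)\ge m/4$. Discard the parts with $A_P=\emptyset$. Each remaining part satisfies $P\subseteq Y_{j+1}$ and $|P|\le N/M_i$.

The boundary of $P$ may contain many edges at vertices of low degree, which cannot pay for them. We therefore redraw it using only potentials between points of $K$. Work in the component of $J$ that contains $P$, and ignore the points of $K$ outside that component. Let $K_P$ be the set of points of $K$ within $2r$ of $A_P$, and define
\[ g_P(x)=\min_{z\in K_P}\max_{z'\in K}\min\{p_{zz'}(x),4r\},\qquad
\tau(x)=\Big(\min_{z\in K}\Reff_J(x,z)-3r\Big)_+. \]
Both functions are $1$-Lipschitz. Let $S_P=\{g_P+\tau\le\theta\}$, where $\theta$ is uniform in $[2r,3r]$.

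On $A_P$ we have $\tau=0$ and $g_P\le2r$, because $p_{zz'}(x)\le\Reff_J(z,x)$. So $A_P\subseteq S_P$. Conversely, let $x\in S_P$. Let $z$ attain the minimum in $g_P(x)$, and let $z'\in K$ be nearest to $x$. The triangle inequality gives $p_{zz'}(x)\ge\Reff_J(z,x)-\Reff_J(x,z')$. Since $g_P(x)<4r$, it follows that
\[ \Reff_J(z,x)\le g_P(x)+\tau(x)+3r\le6r. \]
Thus $S_P$ lies within $8r$ of $A_P$. By Claim~\ref{cl:safe}, every edge of $H$ leaving $S_P$ has both ends in $P$. Therefore
\begin{equation}\label{eq:three}
\mathbb E\sum_Pw(\partial_HS_P)\le\frac1r\sum_P\sum_{e\in E(P)}w(e)\,(\nabla_e\tau+\nabla_eg_P).
\end{equation}

\emph{Step 4: the cost.} We split the right side of~\eqref{eq:three} into three terms. We use $r\ge\Delta$, inequality~\eqref{eq:m}, and the disjointness of the parts.
\begin{itemize}
\item If $\nabla_e\tau\ne0$, then by Claim~\ref{cl:safe} both ends of $e$ are farther than $2r$ from $K$. So they lie in $Z_{i+1}$. By~\eqref{eq:foster}, the terms with $\tau$ contribute at most $|Z_{i+1}|/r\le m/\Delta$.
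\item At most $\eps N$ vertices have degree above $2\Omega/\eps$. So $Y_{j+1}$ has at most $\mu(Y_{j+1})+\eps N\le3m$ vertices of degree at least $\omega_i$. By~\eqref{eq:foster}, the terms with $g_P$ on edges between such vertices contribute at most $3m/\Delta$.
\item The remaining edges have total weight at most $\omega_iN$. We have
\[ \nabla_eg_P\le\sum_{z,z'\in K}\nabla_e\min\{p_{zz'},4r\}, \]
and each of these truncated potentials has energy at most $4r$. By Cauchy--Schwarz, the contribution is at most $M_{i+1}^2\sqrt{4r\omega_iN}/r\le2\eps N/\Delta\le m/\Delta$.
\end{itemize}
So some $\theta$ gives $\sum_Pw(\partial_HS_P)\le5m/\Delta$. Since $\sum_P\mu(S_P)\ge m/4$, one of the sets $S_P$ satisfies (b).
\end{proof}

\subsection{The Algorithm}

Let $\lambda$ be a degree threshold, fixed in the proof below.

\begin{algo}\label{alg:size}
While the current graph has an unfinished component $H$ with $N\ge2$ vertices, apply the first rule that is applicable.
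\begin{enumerate}
\item If a vertex has degree less than $\lambda$, delete its edges.
\item If an edge $xy$ has $y\notin U_H(x,\Delta/2)$, delete it.
\item If $w(E(H))>\Omega N$, contract an induced subgraph that has at least two vertices and minimum cut at least $\Omega$.
\item Apply Lemma~\ref{lem:key}. In case (a), take the set $U_H(z,t)$ given by Lemma~\ref{lem:grow}, delete its boundary, and declare it finished. In case (b), delete $\partial_HS$.
\end{enumerate}
Output the components, with all contractions undone.
\end{algo}

The subgraph in Rule~3 is found as in~\cite{BK}, by repeatedly removing cuts of weight less than $\Omega$. This process cannot end in singletons, since it removes weight less than $\Omega N$. When Rule~4 is reached, the hypotheses of Lemma~\ref{lem:key} hold.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Every rule deletes an edge, contracts an edge or finishes a cluster. So the expected running time is polynomial.

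\emph{Diameter.} Before the contractions are undone, each output set has strong diameter at most $4T$. A subgraph on $q$ vertices with minimum cut at least $\Omega$ has diameter at most $(q-1)/\Omega$. Indeed, consecutive values of a unit current potential differ by at most $1/\Omega$.

Undoing the contraction of this subgraph raises the diameter of a cluster by at most the same amount. To see this, note that an electric unit flow sends at most one unit through the contracted vertex, and by convexity we can route it inside the subgraph at that energy. The contraction lowers $N$ by $q-1$. So the total increase for one cluster is at most
\[ \sum\eta\Delta\,\frac{q-1}{N}\le\eta\Delta(1+\ln n)\le2\Delta. \]
Choose $\Delta$ so that $4T+2\Delta=R$.

\emph{Cost.} Let $W$ be the total deleted weight. At most $2n$ vertices ever exist, counting contracted ones. Rule~1 deletes at most $2n\lambda$. Rule~2 deletes only $(\Delta/2)$-long edges, which weigh $O(n/\Delta)$ by Lemma~\ref{lem:long}. Case (a) deletes $O(n/T)$ in total.

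In case (b), charge $20\mu_i(x)/\Delta$ to each $x\in S$. Each charge divides the size of the component of $x$ by at least $M_i\ge3/2$. So the summands $\eta$ add up to $O(n/\Delta)$.

It remains to count how often a vertex is charged while $i$-heavy. Divide its lifetime into phases. A new phase starts whenever its degree falls below half of the degree at the start of the current phase. Within one phase, being $i$-heavy confines $N$ to an interval whose endpoints have ratio at most $4M_{i+1}^4/(\eta\eps^3)$. So the number of such charges in the phase is at most
\[ 1+\frac{\log\big(4M_{i+1}^4/(\eta\eps^3)\big)}{\log M_i}\lesssim b+k. \]
Over all $i$, each phase has at most $\Pi$ such charges, for some $\Pi\lesssim\ell(b+k)$.

Only phases that start with degree at least $\lambda$ receive charges. If such a phase is not the first one of its vertex, then weight at least $\lambda/2$ was deleted at that vertex during the previous phase. Hence there are at most $2n+4W/\lambda$ such phases, and
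\[ W\le2n\lambda+O(n/\Delta)+\frac{20\Pi}{\Delta}\Big(2n+\frac{4W}{\lambda}\Big). \]
Taking $\lambda=160\Pi/\Delta$ gives $W\lesssim\Pi n/\Delta\le\Lambda(n)^{O(1)}n/R$.
\end{proof}

\section{Removing the Dependence on the Size}\label{sec:free}

In this section we prove Theorem~\ref{thm:main}. Let $\beta=w(E)/n$, fix a length $T$ with $\beta T\ge100$, and put $\kappa=(\beta T)^{-2}$. We use the regularized volume of~\cite{PSZZ}, namely $\mu(x)=\deg_G(x)+\beta$. Thus $\mu(V)=3w(E)$.

For a subgraph $J$ of $G$, add a ground vertex joined to each $x\in V(J)$ by an edge of weight $\kappa\mu(x)$. The \emph{depth} of $x$ in $J$ is its resistance to the ground. Equivalently, it is the diagonal entry at $x$ of
\[ \Gamma_J=(L_J+\kappa M)^{-1}, \]
where $L_J$ is the Laplacian and $M=\mathrm{diag}(\mu)$. Components and diameters of $J$ are still taken without the ground. Call $J$ \emph{deep} if each of its nonempty induced subgraphs has a vertex of depth at least $T$ in that subgraph.

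We first split $G$ into finished clusters and a deep graph. We then break the deep graph into small sets.

\subsection{Separating the Deep Part}

The following is a variant of the level set argument of~\cite{AALO}. Put $m_0=1/(3\kappa T)$.

\begin{lemma}\label{lem:sparse}
Let $H$ be a connected subgraph of $G$ with all depths at most $2T$ and with $\rdim(H)>20T$. One can find an integer $j\ge0$ and a set $S$ with $\mu(S)\le\mu(V(H))/2$ such that
\[ 2^jm_0\le\mu(S)<2^{j+1}m_0\qquad\text{and}\qquad w(\partial_HS)\le4\sqrt\kappa\,2^{-j/4}\mu(S). \]
\end{lemma}
\begin{proof}
Take $a,a'$ at distance more than $20T$, and let $S_t=\{p_{aa'}<t\}$. By symmetry we may assume $\mu(S_{10T})\le\mu(V(H))/2$. The function $(8T-p_{aa'})_+$, extended by zero to the ground, shows that
\[ (8T)^2\le2T\big(8T+\kappa(8T)^2\mu(S_{8T})\big). \]
Hence $\mu(S_{8T})\ge m_0$.

Since $\sum_{j\ge0}2^{-j/2}/2<2$, there is a $j$ for which the levels $t\in[8T,10T]$ with $2^jm_0\le\mu(S_t)<2^{j+1}m_0$ fill an interval of length $d\ge2^{-j/2}T/2$. Truncate the potential to this interval. The result has energy at most $d$, and the edges on which it varies weigh at most $2^{j+1}m_0$. By Cauchy--Schwarz, some such level has $w(\partial S_t)\le\sqrt{2^{j+1}m_0/d}$, which implies the claim.
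\end{proof}

\begin{lemma}\label{lem:sweep}
In polynomial time one can delete weight $O(n/T)$ from $G$ so that what remains is the disjoint union of a deep graph and of components of diameter at most $20T$.
\end{lemma}
\begin{proof}
Start with $J=G$ and $\theta=2T$. Repeatedly apply the first applicable rule.
\begin{enumerate}
\item If a vertex $y$ has depth at least $\theta$, delete it and give it the label $\theta(y)=\theta$.
\item If a component has diameter more than $20T$, delete the cut given by Lemma~\ref{lem:sparse}.
\item Record $J$. If no depth exceeds $T$, label the remaining vertices $T$ and stop. Otherwise lower $\theta$ to the largest depth.
\end{enumerate}
Let $F$ be the set of edges deleted by Rule~2, and charge each such cut to its set $S$ in proportion to $\mu$. Successive sets containing a given vertex at least halve in measure, so each $j$ occurs at most once for that vertex. Hence $w(F)\lesssim\sqrt\kappa\,w(E)=n/T$.

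For $T\le t<2T$, the vertices with label at most $t$ are exactly the vertices of a recorded graph, in which all depths are at most $t$. Consider a vertex $y$ at the moment of its deletion. Its depth is at least $\theta(y)$. The current graph contains all later recorded graphs, and these avoid $y$. Lemma~\ref{lem:route}, with $z$ the ground, gives
\[ \sum_{xy\in E\setminus F}w(xy)(\theta(y)-\theta(x))_+\le1. \]
Summing over $y$, we find a recorded graph whose boundary in $G-F$ weighs at most $n/T$. Keep this recorded graph, whose components have diameter at most $20T$. The other vertices induce a deep subgraph of $G-F$: in any nonempty set of them, the first one deleted has depth at least $T$.
\end{proof}

\subsection{Breaking the Deep Part into Small Sets}

The next lemma records the whole process of peeling a deep graph in one family of vectors. It then rounds all stages of the process at once. Using squared coordinates as a partition of unity is a device familiar from the study of Yu's property~A~\cite{Yu}.

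\begin{lemma}\label{lem:merge}
Let $J$ be deep, and let $\Par$ be a partition of $J$ of cost $W$ whose parts have strong diameter at most $\rho\le T$. In expected polynomial time one can merge the parts into groups of at most $19\kappa^{-3}$ parts each, so that the cost becomes
\[ O\Big((W+n/\rho)\sqrt{\rho/T}\Big). \]
\end{lemma}

\begin{proof}
\emph{The vectors.} Write $\mathbf 1_x$ for the indicator vector of $x$, and $\chi_e=\mathbf 1_x-\mathbf 1_y$ for $e=xy$. The matrix $\Gamma=\Gamma_J$ is a sum of terms $aa^\top$:
\[ \Gamma=\sum_ew(e)(\Gamma\chi_e)(\Gamma\chi_e)^\top+\sum_x\kappa\mu(x)(\Gamma\mathbf 1_x)(\Gamma\mathbf 1_x)^\top. \]
Now repeatedly pick an unprocessed vertex of depth at least $T$, and delete its edges one at a time. Since $J$ is deep, every vertex is eventually processed. By the Sherman--Morrison formula, deleting $e$ changes the current matrix $\Gamma$ to
\[ \Gamma'=\Gamma+w(e)\big(1+w(e)\chi_e^\top\Gamma'\chi_e\big)(\Gamma\chi_e)(\Gamma\chi_e)^\top. \]
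Here $\chi_e^\top\Gamma'\chi_e\le\chi_e^\top(\kappa M)^{-1}\chi_e\le2/(\kappa w(e))$. List the initial terms, followed by these updates, as $a_1a_1^\top,a_2a_2^\top,\dots$.

Let $\|a\|=\sum_x\mu(x)|a(x)|$. Each matrix $\Gamma$ is entrywise nonnegative and satisfies $\kappa\Gamma M\mathbf 1=\mathbf 1$. So $\|\Gamma\mathbf 1_x\|=1/\kappa$ and $\|\Gamma\chi_e\|\le2/\kappa$. Therefore
\begin{equation}\label{eq:l1}
\sum_i\|a_i\|^2\le\frac{4w(E)}{\kappa^2}+\frac{3w(E)}{\kappa}+\frac{12w(E)}{\kappa^3}\le\frac{19w(E)}{\kappa^3}.
\end{equation}
Put $U_i(x)=\sum_{j\le i}a_j(x)^2$. After the initial terms, this is the current depth of $x$, so it eventually reaches $T$. Thus
\[ \nu_x(i)=\frac{\min\{U_i(x),T\}-\min\{U_{i-1}(x),T\}}{T} \]
defines a probability vector.

\begin{claim}\label{cl:close}
If $x,y\in C$ and $\rdim(J[C])\le d$, then $\sum_i|\nu_x(i)-\nu_y(i)|\le8\sqrt{d/T}$.
\end{claim}
\begin{proof}
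We may assume $d\le T$. Let $i^*$ be the number of terms listed when the first vertex of $C$ is picked. At that moment $J[C]$ is intact. Hence
\[ \sum_{i\le i^*}(a_i(x)-a_i(y))^2\le d\qquad\text{and}\qquad U_{i^*}(x),U_{i^*}(y)\ge T-d. \]
Let $j\le i^*$ be the largest index with $U_j(x),U_j(y)\le T$. By Cauchy--Schwarz, the indices up to $j$ contribute at most $2\sqrt{d/T}$. If $j=i^*$, the later indices contribute at most $2d/T$, and we are done.

Suppose $j<i^*$. For $i\le i^*$ we have $|\sqrt{U_i(x)}-\sqrt{U_i(y)}|\le\sqrt d$, so
\[ |\min\{U_i(x),T\}-\min\{U_i(y),T\}|\le2\sqrt{dT}. \]
Thus index $j+1$ contributes at most $4\sqrt{d/T}$. After that index, one of the two vectors vanishes, and the other has total mass at most $2\sqrt{d/T}$.
\end{proof}

\emph{Small supports.} Let $m=19\beta\kappa^{-3}$ and $S_i=\{x:|a_i(x)|>\|a_i\|/m\}$. Then $\mu(S_i)\le m$, so $|S_i|\le19\kappa^{-3}$. Put $\zeta(x)=\sum_{i:\,x\notin S_i}\nu_x(i)$. Since $\nu_x(i)\le a_i(x)^2/T$, inequality~\eqref{eq:l1} gives
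\[ \sum_x\mu(x)\zeta(x)\le\frac1{mT}\sum_i\|a_i\|^2\le\frac nT. \]

\emph{Rounding.} In each part $P$, choose a vertex $x_P$ that minimizes $\zeta$. Give $P$ an index $i$ by correlated sampling from $\nu_{x_P}$. If $x_P\notin S_i$, leave $P$ alone. Merge all other parts that have the same index. Each group has at most $19\kappa^{-3}$ parts. The boundaries of the parts left alone have expected weight at most $\sum_P\mu(P)\zeta(x_P)\le n/T$.

Let $e$ join two parts $P$ and $P'$, and let $d_e$ be the least diameter of an induced subgraph containing $e$. The union of that subgraph with $P$ and $P'$ has strong diameter at most $2\rho+d_e$. By~\eqref{eq:clocks} and Claim~\ref{cl:close}, the two parts get different indices with probability at most $8\sqrt{(2\rho+d_e)/T}$. By Lemma~\ref{lem:long}, the edges with $d_e>2^j\rho$ weigh $O(n/(2^j\rho))$. So the expected cost is at most a constant times
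\[ \frac nT+W\sqrt{\rho/T}+\sum_{j\ge0}\frac{n}{2^j\rho}\sqrt{2^j\rho/T}\ \lesssim\ (W+n/\rho)\sqrt{\rho/T}. \]
Repeat the sampling until the cost is at most twice this bound.
\end{proof}

The square root in Lemma~\ref{lem:merge} is too weak to use just once. We remove it by alternating the lemma with Theorem~\ref{thm:size}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:sweep}, and let $J$ be the deep graph that it produces. Put
\[ q=\lceil\log_2\log_2(\beta T)\rceil\qquad\text{and}\qquad s=(19\kappa^{-3})^q. \]
Then $\log s\lesssim\log^2(\beta T)$. By Theorem~\ref{thm:size}, there is a number $\Lambda_*$ with $1\le\Lambda_*\le\Lambda(\beta T)^{O(1)}$ and the following property. For every $\rho$, a graph on $N\le s$ vertices can be partitioned into parts of strong diameter at most $\rho$ at cost $\Lambda_*N/\rho$.

We construct partitions $\Par_0,\Par_1,\dots$ of $J$, where $\Par_j$ has cost at most $c_jn/T$ and parts of size at most $(19\kappa^{-3})^j$. Begin with singletons and $c_0=\beta T$. Stop if $c_j\le\Lambda_*$ or $j=q$.

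Otherwise let $\rho=T\Lambda_*/c_j$, and refine every part of $\Par_j$ into parts of strong diameter at most $\rho$. The total cost is now at most $2c_jn/T$, and $n/\rho\le c_jn/T$. Lemma~\ref{lem:merge} then gives $\Par_{j+1}$ with
\[ c_{j+1}=C\sqrt{\Lambda_*c_j}, \]
for an absolute constant $C\ge1$. Each round replaces the ratio $c_j/(C^2\Lambda_*)$ by its square root. So when we stop, $c_j\le2C^2\Lambda_*$.

The final parts have at most $s$ vertices. Refine them once more, with $\rho=T$. Together with the components from Lemma~\ref{lem:sweep}, this gives a partition of $G$ into parts of strong diameter at most $20T$, at cost
\[ O(\Lambda_*n/T)\le\Lambda(\beta T)^{A}\,n/T, \]
where $A$ is an absolute constant.

Finally, choose $T=\delta\Lambda(\delta^2)^A/\beta$. For large $\delta$ we have $100\le\beta T\le\delta^2$, so the cost is at most $\beta n/\delta=w(E)/\delta$. The diameter is at most $20T\le\delta\Lambda(\delta)^{O(1)}n/w(E)$.
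\end{proof}

\section{Conclusions and Open Problems}

We determined the trade-off between deleted weight and resistance diameter up to a constant for the weak diameter, and up to a factor $(\log\delta)^{o(1)}$ for the strong diameter. Several questions remain.
\begin{enumerate}
\item Does every weighted graph have a partition of cost $O(n/R)$ into parts of strong diameter at most $R$? The reduction in Section~\ref{sec:free} loses only a constant factor, so all of our loss comes from Theorem~\ref{thm:size}.
\item Can the partitions in Theorems~\ref{thm:padded} and~\ref{thm:main} be computed in nearly linear time?
\item Do resistance metrics have uniformly bounded Nagata dimension? This would strengthen Theorem~\ref{thm:padded}.
\end{enumerate}

\appendix
\section{The Linear Bound for Unweighted Graphs}\label{app:unw}

For simple graphs with unit weights, the level set algorithm of~\cite{AALO,PSZZ} can be tuned to attain the optimal bound.

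\begin{theorem}
For every $R>0$, every unweighted simple graph has a partition of cost $O(n/R)$ into parts of strong diameter at most $R$.
\end{theorem}
\begin{proof}
Suppose a component $H$ has vertices $a,a'$ at distance more than $R$. Let $S_t=\{p_{aa'}\le t\}$. By symmetry, assume $|S_t|\le|V(H)|/2$ for $t<R/2$. Put $s=\max\{1,R/8\}$.

Consecutive values of the potential differ by at most $1$. So the levels $t\ge0$ with $|S_t|<s$ have total length at most $R/8$. Hence, for some $j\ge0$, the levels $t<R/2$ with $2^js\le|S_t|<2^{j+1}s$ fill an interval of length $d\gtrsim2^{-j/6}R$.

Order the vertices by potential, and put $k=\lceil2^{j/3}\rceil$ and $m=\lceil2^{j+1}s\rceil$. At most $k^2$ edges that span at most $k$ positions cross any one level. Every other edge leaving one of these sets $S_t$ crosses at least $k$ of the first $m+k$ prefix cuts, and each prefix cut carries at most one unit of current. So the potential drops on these edges add up to at most $(m+k)/k$. Therefore some level satisfies
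\[ |\partial S_t|\le k^2+\frac{m+k}{kd}\lesssim2^{-j/6}\,\frac{|S_t|}{R}. \]
Delete this cut, charge it evenly to $S_t$, and repeat. Successive sets containing a given vertex at least halve in size, so the vertex is charged at most once for each $j$. Its total charge is $O(1/R)$.
\end{proof}

\end{document}
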